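\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm, geometry, enumitem}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\setlist{itemsep=0pt}
\setlist[enumerate,1]{label=\upshape(\roman*)}

\newcommand{\TT}{\mathbb{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sett}{\mathbb{S}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
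\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\bP}{\boldsymbol{\Pi}}

\title{Common models for compactifiable classes of continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A common model for a class of continua is a continuum that maps onto each member of the class. We prove that the compact families of plane curves having a common model form a $\bS^1_3$-complete set. So even for strongly compactifiable classes, this classical property has no characterization of lower projective complexity than its definition. There is an explicit compact family of plane curves that has a common model if and only if $0^\sharp$ exists. Moreover, every cardinal characteristic given by an analytic relation is the least weight of a Hausdorff continuum mapping onto all members of some compact family of plane curves. We also give a strongly Polishable class of solenoids that is compactifiable if and only if there is a nonconstructible real.

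\medskip
\noindent\emph{Classification:} 54F15, 54H05, 03E15, 54B20, 54A35, 03E17.

\noindent\emph{Keywords:} Common model, compactifiable class, Waraszkiewicz spiral, hyperspace, projective hierarchy, cardinal characteristic, solenoid.
\end{abstract}

\section{Introduction}

A metrizable continuum $X$ is a \emph{common model} for a class of continua if every member of the class is a continuous image of $X$. Following the usual convention of continuum theory, we do not require that $X$ belongs to the class. For example, the arc is a common model for the Peano continua.

Hahn asked whether the class of all metrizable continua has a common model. Waraszkiewicz~\cite{War} showed that already a family of spirals over the circle has none. Since then the problem has been decided for one class after another; see Russo~\cite{Russo}, Ma\'ckowiak and Tymchatyn~\cite{MT}, Krzempek and Pol~\cite{KP}, and recently Matsuhashi~\cite{Mat}. The negative results typically rest on an uncountable family such that no metrizable continuum maps onto uncountably many of its members. It is natural to ask whether this is the only obstruction, and whether there is any general criterion for a reasonably definable class to have a common model.

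A framework for such questions was set up by Barto\v s, Bobok, van Mill, Pyrih, and Vejnar~\cite{BBMPV}. A class is \emph{compactifiable} if, up to homeomorphic copies, it consists of the fibers of a continuous map between metrizable compacta. A class of compacta is \emph{strongly compactifiable} (resp.\ \emph{strongly Polishable}) if and only if, up to homeomorphic copies, it is a compact (resp.\ analytic) family in the hyperspace of the Hilbert cube \cite[Theorems~3.13 and~3.14]{BBMPV}. Common models are one of the main sources of examples, since the continuous images of any metrizable continuum form a compactifiable class \cite[Corollary~4.25]{BBMPV}. (In \cite{BBMPV} a common model is a member of the class. A class has a common model in our sense exactly when it is contained in a class having one in that sense.) We show that both questions above have a negative answer already for strongly compactifiable classes, the simplest ones in this hierarchy.

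In Section~\ref{sec:curve} we construct a plane curve $M$ and a compact family of its subcontinua $Y_S$. Each $Y_S$ is the closure of an infinite chain of finite graphs, and the parameter $S$ says which routes through these graphs are passable.

In Section~\ref{sec:routes} we determine exactly which families of the continua $Y_S$ have a common model (Theorem~\ref{thm:criterion}). A continuum mapped onto $Y_S$ has to follow some passable route through each of the graphs. It is free to choose the routes, but at each fixed scale it can realize only countably many sequences of choices.

In Section~\ref{sec:complexity} we use this to encode an arbitrary analytic relation (Theorem~\ref{thm:coding}), and we obtain the main result: \emph{the set of all compact families of subcontinua of $M$ that have a common model is $\bS^1_3$-complete} (Theorem~\ref{thm:complete}). So is the set of all compacta in $\RR^3$ whose components have a common model. It follows that the existence of a common model for one explicit compact family may be independent of ZFC, or even equivalent to the existence of $0^\sharp$ (Corollary~\ref{thm:sharp}). If non-metrizable models are allowed, their least weight may be any cardinal characteristic given by an analytic relation (Corollary~\ref{thm:weight}).

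In Section~\ref{sec:solenoids} we show by a separate construction that compactifiability of an explicit class may be independent of ZFC as well (Theorem~\ref{thm:solenoids}).

Let us compare the main result with what is known. Many classes of continua are complete at the first level of the projective hierarchy \cite{CDM}, and the relation of being a continuous image is analytic; see \cite{Camerlo} for its complexity as a preorder. Arcwise connectedness in $\RR^3$ and simple connectedness in $\RR^4$ are $\bP^1_2$-complete by results of Ajtai and Becker; see \cite{Becker} and \cite[Section~37]{Kechris}, where examples from analysis are also discussed. We are not aware of another classical property of compacta known to be complete at the third level.

Two ideas that we use go back to Waraszkiewicz: recording integers by winding numbers (see also \cite{PV}), and limiting the number of such records by the separability of a function space. That the second argument works for any weight is noted in \cite{Hart}. The new ingredients are the alternative routes and the use of infinitely many scales. They supply the outer and the inner existential quantifier, respectively.

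We leave open the complexity of the problem for spirals and for tree-like continua, and the exact complexity of compactifiability (Questions~\ref{q:spirals} and~\ref{q:compactifiable}).

\section{A plane curve and its subcontinua} \label{sec:curve}

In this section we construct the continua used in the main result. Continua are nonempty, and they are metrizable unless we call them Hausdorff continua. A \emph{curve} is a one-dimensional continuum. By $\K(X)$ and $\C(X)$ we denote the hyperspaces of compact subsets and of subcontinua of $X$, and $\TT$ is the circle $\RR/\mathbb{Z}$ with its quotient metric.

\begin{notation}
For $k \in \omega$ we put
\[
c_k := \tfrac12 - 2^{-k-1}, \qquad \delta_k := \tfrac18 (c_{k+1} - c_k), \qquad \mu_k := c_k + 4\delta_k, \qquad J_k := [\mu_k - \delta_k, \mu_k + \delta_k].
\]
So $0 = c_0 < c_1 < \dots$ converge to $\frac12$, and $J_k$ lies in the middle of $(c_k, c_{k+1})$. Let $m\colon [0,1] \to [0,1]$ be the continuous nondecreasing map that fixes every $c_k$ and every point of $[\frac12, 1]$, equals $\mu_k$ on $J_k$, and is affine on both components of $[c_k, c_{k+1}] \setminus J_k$.
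\end{notation}

\begin{construction}[an annulus with spiral bands]
The formula
\[
\beta(u,h) := (1 + 2^{-h-u/2})\, e^{2\pi i h}
\]
defines an embedding of $[0,1] \times [0,\infty)$ into the complex plane. Let $H$ be the closure of its range. It consists of a band and of the unit circle, onto which the band winds. The initial segment $\beta[[0,1] \times \{0\}]$ and the arc $\{(1 + 2^{-h/2}) e^{2\pi i h} : 0 \le h \le 1\}$ bound a closed disk containing $H$, and the boundary of the disk meets $H$ just in the initial segment.

Hence we may attach pairwise disjoint copies $H_k$ of $H$ to the outside of a plane annulus $\TT \times [-1,0]$, identifying the initial segment of $H_k$ affinely with $J_k \times \{0\}$, so that $\diam H_k \to 0$. We denote the resulting plane continuum by $N$.

The coordinates $(\theta, h)$ of the annulus extend by means of $\beta$ to the band of $H_k$, which becomes $J_k \times [0,\infty)$. The set
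\[
\Omega := \{(\theta,h) \in N : h < 0 \text{ or } \theta \in \operatorname{int} J_k \text{ for some } k\}
\]
is open in $N$, and its topology is the one inherited from $\TT \times \RR$. The sets
\[
O_k := \{(\theta,h) \in N : c_{k+1} \le \theta \le 1 - c_{k+1},\ h \ge -2^{-k}\}
\]
shrink to the point $(\frac12, 0)$, so $\diam O_k \to 0$.

We define continuous maps $\rho, \psi_k\colon N \to \TT$. The map $\rho$ equals $m(\theta)$ on the annulus and $\mu_j$ on each $H_j$. The map $\psi_k$ is the argument divided by $2\pi$ on $H_k$, and it is zero elsewhere. So $\psi_k = h \bmod 1$ on the band of $H_k$.
\end{construction}

\begin{construction}[routes]
For $n \in \omega$ let $A_n := 2^{\le n}$ be the set of all binary sequences of length at most $n$, with a fixed linear order. We choose positive even integers $d(n,s)$ for $s \in A_n^{k+1}$, $k \le n$, such that $d(n,s) < d(n',s')$ whenever $n < n'$, and also whenever $n = n'$, $|s| = |s'|$, and $s$ lexicographically precedes $s'$. In particular, $d(n,s) \ge n$. Then we choose $\varepsilon_n > 0$ such that $\varepsilon_n \sum_s d(n,s) < 2^{-n-2}$. We use the tent functions
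\[
u_k(\theta) := \max\bigl(0,\ 1 - |\theta - \mu_k|/\delta_k\bigr), \qquad w_k(\theta) := \max\bigl(0,\ \min(\theta - c_k,\ 1 - c_k - \theta)\bigr).
\]
They are positive exactly on $\operatorname{int} J_k$ and on $(c_k, 1 - c_k)$, respectively. For $\sigma \in A_n^{n+1}$ and $\theta \in [0,1]$ we put
\[
g_{n,\sigma}(\theta) := -2^{-n-\theta} + \sum_{k \le n} d\bigl(n, \sigma\res(k+1)\bigr) \bigl(u_k(\theta) + \varepsilon_n w_k(\theta)\bigr),
\qquad
\gamma_{n,\sigma}(\theta) := \bigl(\theta, g_{n,\sigma}(\theta)\bigr).
\]
The terms containing $\varepsilon_n$ add up to less than $2^{-n-2}$. So $g_{n,\sigma} \ge -2^{-n}$ everywhere, and $g_{n,\sigma} < 0$ outside the interiors of $J_0, \dots, J_n$. Thus $\gamma_{n,\sigma}$ is an arc in $\Omega$ from $v_n := (0, -2^{-n})$ to $v_{n+1}$. We call it a \emph{route}. It goes once around the annulus, and for each $k \le n$ it makes an excursion into $H_k$ whose depth records $\sigma\res(k+1)$.

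Let $G_n$ be the union of the routes $\gamma_{n,\sigma}$, $\sigma \in A_n^{n+1}$, let $G := \bigcup_n G_n$, and let $M$ be the closure of $G$ in $N$.
\end{construction}

\begin{observation} \label{thm:routes}
Let $k \le n$ and $\sigma, \tau \in A_n^{n+1}$.
\begin{enumerate}
\item $G_n \cap G_{n+1} = \{v_{n+1}\}$, and $G_n \cap G_{n'} = \emptyset$ for $n' > n + 1$.
\item If $\sigma\res(k+1) = \tau\res(k+1)$, then $g_{n,\sigma} = g_{n,\tau}$ outside $(c_{k+1}, 1 - c_{k+1})$.
\item If $\sigma\res(k+1) \ne \tau\res(k+1)$, then $g_{n,\sigma}$ and $g_{n,\tau}$ differ at every point of $(c_k, 1 - c_k)$.
\item The maximum of $g_{n,\sigma}$ on $J_k$ lies in $[d - 1, d]$, where $d = d(n, \sigma\res(k+1))$.
\item $\gamma_{n,\sigma}$ maps $[c_{k+1}, 1 - c_{k+1}]$ into $O_k$.
\end{enumerate}
\end{observation}

\begin{proof}
The numbers $d(n,s)$ increase with $n$. So for every $\sigma' \in A_{n+1}^{n+2}$ we have $g_{n+1,\sigma'}(\theta) - g_{n,\sigma}(\theta) > 2^{-n-1-\theta} - 2^{-n-2} \ge 0$, which gives (i). In (iii), suppose that $\sigma$ lexicographically precedes $\tau$. Every summand of $g_{n,\sigma}$ is then at most the corresponding summand of $g_{n,\tau}$, and for the summand with index $k$ the inequality is strict on $(c_k, 1 - c_k)$. The other claims follow directly from the formula.
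\end{proof}

We define real functions $\eta$ and $\eta_k$ on $G$ as follows. We put $\eta(\gamma_{n,\sigma}(\theta)) := n + m(\theta)$, and we let $\eta_k$ be the coordinate $h$ on $G \cap H_k$ and zero elsewhere.

\begin{lemma} \label{thm:lifts}
$M$ is a plane curve and $G$ is open in $M$. The functions $\eta$ and $\eta_k$ are continuous, and modulo $1$ they are equal to $\rho$ and $\psi_k$, respectively. The sets $\eta^{-1}[[0, n+1]] = G_0 \cup \dots \cup G_n$ are compact.
\end{lemma}

\begin{proof}
We have $g_{n,\sigma} \ge -2^{-n}$, and $g_{n,\sigma} \ge n u_k - 1$ for $n \ge k$. So the family $(G_n)_n$ is locally finite in $\Omega$. Hence $G = M \cap \Omega$, and the continuity may be checked on each $G_n$, where it is clear. The continuum $M$ is contained in $G \cup (N \setminus \Omega)$, which is covered by countably many arcs, and so $M$ is one-dimensional. The rest follows from the definitions.
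\end{proof}

For $k \le n$ and $s \in A_n^{k+1}$ we put
\[
W_{n,s} := \bigcup \bigl\{\gamma_{n,\sigma}[(c_k, 1 - c_k)] : s \subseteq \sigma \in A_n^{n+1}\bigr\}.
\]
Note that $W_{n,s} \subseteq W_{n,s'}$ if $s$ extends $s'$.

\begin{lemma} \label{thm:slabs}
Let $k \le n$, and let $Z \subseteq G$ be a continuum with $\eta[Z] \subseteq (n + c_k, n + 1 - c_k)$. Then $Z \subseteq W_{n,s}$ for a unique $s \in A_n^{k+1}$. If moreover $n + \mu_k$ is an interior point of $\eta[Z]$, then $\max \eta_k[Z] \in [d(n,s) - 1, d(n,s)]$.
\end{lemma}

\begin{proof}
The $\eta$-preimage of $(n + c_k, n + 1 - c_k)$ is the union of the finitely many relatively closed sets $W_{n,s}$, $s \in A_n^{k+1}$. They are pairwise disjoint by Observation~\ref{thm:routes}~(iii), which gives the first claim. Under the additional assumption, the coordinate $\theta$ attains on $Z$ values on both sides of $J_k$, and so it attains all values from $J_k$. By Observation~\ref{thm:routes}~(ii), the part of $W_{n,s}$ with $\theta \in J_k$ is the graph of a single function $g_{n,\sigma}\res J_k$. So $Z$ contains this graph, and Observation~\ref{thm:routes}~(iv) applies.
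\end{proof}

\begin{construction}[removing bridges]
The \emph{bridge} of the route $\gamma_{n,\sigma}$ is the open arc $\gamma_{n,\sigma}[(c_{n+1}, 1 - c_{n+1})]$. Let $\Sett$ be the set of all sequences $S = (S_n)_{n \in \omega}$ with $\emptyset \ne S_n \subseteq A_n^{n+1}$. It is a metrizable compactum as a product of finite sets. For $S \in \Sett$ let $Y_S$ be obtained from $M$ by removing the bridges of all routes $\gamma_{n,\sigma}$ with $\sigma \notin S_n$.
\end{construction}

\begin{proposition} \label{thm:family}
Every $Y_S$ is a curve in which $Y_S \cap G$ is dense, and the map $S \mapsto Y_S$ from $\Sett$ to $\C(M)$ is continuous.
\end{proposition}

\begin{proof}
By Observation~\ref{thm:routes}~(i) and (iii), the bridge of a route meets no other route. So it is open in $G$, and $Y_S$ is closed in $M$. The set $Y_S \cap G$ is arcwise connected because every $S_n$ is nonempty. For $n \ge k$ the bridges in $G_n$ lie in $O_k$ together with their end points, and the end points are never removed. Since $\diam O_k \to 0$, every point of $M \setminus G$ is in the closure of $Y_S \cap G$. For the same reason, if $S_n = S'_n$ for all $n < k$, then the Hausdorff distance of $Y_S$ and $Y_{S'}$ is at most $\diam O_k$.
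\end{proof}

\section{Common models and choices of routes} \label{sec:routes}

In this section we translate the existence of a common model for a family of the continua $Y_S$ into a combinatorial condition. No definability of the family is assumed.

\begin{definition}
Let $\cS \subseteq \Sett$ and let $\kappa$ be an infinite cardinal. A \emph{choice of routes} for $\cS$ is a system of elements $\sigma^S_n \in S_n$, where $S \in \cS$ and $n \in \omega$. The sequence $(\sigma^S_n\res(k+1))_{n \ge k}$ is the \emph{$k$-th trace} of $S$. The choice is \emph{$\kappa$-small} if for every $k$ the members of $\cS$ have at most $\kappa$ different $k$-th traces.
\end{definition}

\begin{theorem} \label{thm:criterion}
The following conditions are equivalent for $\cS \subseteq \Sett$ and an infinite cardinal $\kappa$.
\begin{enumerate}
\item Some Hausdorff continuum of weight at most $\kappa$ maps continuously onto $Y_S$ for every $S \in \cS$.
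\item Some compactification of $[0,\infty)$ of weight at most $\kappa$ maps continuously onto $Y_S$ for every $S \in \cS$.
\item There is a $\kappa$-small choice of routes for $\cS$.
\end{enumerate}
In particular, $\{Y_S : S \in \cS\}$ has a common model if and only if there is an $\aleph_0$-small choice of routes for $\cS$.
\end{theorem}

We shall use three standard facts about a Hausdorff continuum $X$. Every component of a proper closed subset of $X$ meets the boundary of that subset. If the range of a continuous real function on $X$ contains an interval $[a,b]$, then some subcontinuum of $X$ is mapped exactly onto $[a,b]$. (Both facts follow from the equality of components and quasi-components in compact Hausdorff spaces \cite[Section~6.1]{Engelking}.) Finally, if $X$ has weight at most $\kappa$, then by the Stone--Weierstrass theorem the space of continuous maps $X \to \TT$ has density at most $\kappa$ in the uniform metric.

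Two maps into $\TT$ are \emph{$\delta$-close} if their distance is less than $\delta$ at every point.

\begin{lemma} \label{thm:comparison}
Let $C$ be a Hausdorff continuum, let $k \in \omega$, and let $f, f'\colon C \to M$ be continuous. Suppose that $\rho f$ is $\delta_k$-close to $\rho f'$, that $\psi_k f$ is $\delta_k$-close to $\psi_k f'$, and that $f(p), f'(p) \in \eta^{-1}[[0,\delta_0)]$ for some $p \in C$. If $f[C] \subseteq G$, then $f'[C] \subseteq G$, and on $C$ we have
\[
|\eta f - \eta f'| < \delta_k, \qquad |\eta_k f - \eta_k f'| < \delta_k.
\]
\end{lemma}

\begin{proof}
Let $Z$ be the set of all $q \in C$ such that $f'(q) \in G$ and $|\eta f(q) - \eta f'(q)| \le \frac12$. It contains $p$. Since $\eta f$ is bounded, $f'[Z]$ lies in a compact subset of $G$ by Lemma~\ref{thm:lifts}, and so $Z$ is closed. For $q \in Z$ the number $|\eta f(q) - \eta f'(q)|$ is the distance of $\rho f(q)$ and $\rho f'(q)$ in $\TT$, so it is less than $\delta_k < \frac12$. As $G$ is open in $M$, it follows that $Z$ is open. Therefore $Z = C$, and the first inequality holds.

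The continuous function $|\eta_k f - \eta_k f'|$ vanishes at $p$ because $f(p), f'(p) \notin H_k$. It attains no value from $[\delta_k, \frac12]$ because $\psi_k f$ and $\psi_k f'$ are $\delta_k$-close. The second inequality follows from the connectedness of $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
(ii)$\implies$(i) is trivial.

\medskip
(iii)$\implies$(ii). For $S \in \cS$ we define a continuous surjection $\pi_S\colon [0,\infty) \to Y_S \cap G$. We divide $[n, n+1]$ into $2|A_n^{n+1}| + 1$ equal parts, and we use them for the following moves. In each move the parameter $\theta$ changes at constant speed.
\begin{itemize}
\item For each $\sigma \in A_n^{n+1}$, in the lexicographic order, we follow $\gamma_{n,\sigma}$ from $\theta = 0$ to $\theta = \frac12$ and back.
\item We follow $\gamma_{n,\sigma^S_n}$ from $\theta = 0$ to $\theta = 1$.
\item For each $\sigma \in A_n^{n+1}$, in the lexicographic order, we follow $\gamma_{n,\sigma}$ from $\theta = 1$ to $\theta = \frac12$ and back.
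\end{itemize}
If $\sigma \notin S_n$ in a move of the first or third kind, we wait at the end point of the missing bridge as long as $\theta \in (c_{n+1}, 1 - c_{n+1})$.

Suppose that $S, S' \in \cS$ have the same $k$-th trace, and that $S_n = S'_n$ and $\sigma^S_n = \sigma^{S'}_n$ for $n < k$. By Observation~\ref{thm:routes}~(ii) and (v), at any time the values of $\pi_S$ and $\pi_{S'}$ are equal or both lie in $O_k$. Hence for every $k$ the set $\{\pi_S : S \in \cS\}$ is covered by at most $\kappa$ sets of diameter at most $\diam O_k$ in the uniform metric. So it has a dense subset $\{\pi_S : S \in \cS_0\}$ with $|\cS_0| \le \kappa$.

Let $X$ be the closure of the range of the embedding
\[
[0,\infty) \to [0,\infty] \times M^{\cS_0}, \qquad r \mapsto \bigl(r, (\pi_S(r))_{S \in \cS_0}\bigr).
\]
It is a compactification of $[0,\infty)$ of weight at most $\kappa$. The maps $\pi_S$ with $S \in \cS_0$ extend continuously to $X$, and hence so do their uniform limits. Thus for every $S \in \cS$ the map $\pi_S$ extends to $X$. The range of the extension is the closure of $Y_S \cap G$, which is $Y_S$.

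\medskip
(i)$\implies$(iii). Let $X$ be the given Hausdorff continuum and let $f_S\colon X \to Y_S$ be continuous surjections. For every $S \in \cS$ we pick a point $p_S$ from a fixed dense subset of $X$ of size at most $\kappa$ such that $f_S(p_S)$ lies in the open neighborhood $\eta^{-1}[[0,\delta_0)]$ of $v_0$. There are partitions $\cP_0, \cP_1, \dots$ of $\cS$, each having at most $\kappa$ cells and refining the previous one, with the following property. If $S$ and $S'$ are in the same cell of $\cP_k$, then $p_S = p_{S'}$, the maps $\rho f_S$ and $\rho f_{S'}$ are $\delta_k$-close, and so are $\psi_k f_S$ and $\psi_k f_{S'}$.

We call a subcontinuum $D \subseteq X$ \emph{$S$-reachable} if $D \cup \{p_S\}$ is contained in a subcontinuum of $f_S^{-1}[G]$. For $k \le n$ and $j \in \{2,3\}$ we put
\[
I^j_{n,k} := [n + c_k + j\delta_k,\ n + 1 - c_k - j\delta_k].
\]
Both $n + \mu_k$ and $n + \frac12$ are interior points of $I^3_{n,k}$, and $I^2_{n,k+1} \subseteq I^3_{n,k}$ if $k < n$. For $s \in A_n^{k+1}$ we say that $S$ \emph{crosses} $W_{n,s}$ if there is an $S$-reachable $D$ such that $f_S[D] \subseteq W_{n,s}$ and $\eta f_S[D] \supseteq I^3_{n,k}$.

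\medskip
\noindent\emph{Claim.} Let $k \le n$, let $S \in Q \in \cP_k$, and let $D$ be $S$-reachable with $\eta f_S[D] = I^2_{n,k}$. Then $f_S[D] \subseteq W_{n,s}$ for some $s \in A_n^{k+1}$, and every $S' \in Q$ crosses $W_{n,s}$.

\medskip
Indeed, $s$ exists by Lemma~\ref{thm:slabs}. We apply Lemma~\ref{thm:comparison} to a subcontinuum of $f_S^{-1}[G]$ containing $D \cup \{p_S\}$. It shows that $D$ is $S'$-reachable and that
\[
I^3_{n,k} \subseteq \eta f_{S'}[D] \subseteq (n + c_k,\ n + 1 - c_k).
\]
So $f_{S'}[D] \subseteq W_{n,s'}$ for some $s' \in A_n^{k+1}$. The maxima of $\eta_k f_S$ and $\eta_k f_{S'}$ on $D$ differ by less than $\delta_k < 1$. By Lemma~\ref{thm:slabs} they lie in $[d(n,s) - 1, d(n,s)]$ and $[d(n,s') - 1, d(n,s')]$, respectively. If $s \ne s'$, then $d(n,s)$ and $d(n,s')$ are distinct even integers, which is impossible. This proves the claim.

\medskip
We fix $n$. By recursion on $k \le n$ we assign to every $Q \in \cP_k$ a sequence $s^Q_n \in A_n^{k+1}$ such that every member of $Q$ crosses $W_{n,s^Q_n}$, and such that $s^Q_n$ extends $s^{Q'}_n$ whenever $Q \subseteq Q' \in \cP_{k-1}$. (A cell is always considered together with the index of its partition.)

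Let $S \in Q \in \cP_0$. The set $f_S^{-1}[G_0 \cup \dots \cup G_n]$ is a proper closed subset of $X$, and its boundary is mapped to $v_{n+1}$. So its component $C$ containing $p_S$ satisfies $\eta f_S[C] \supseteq [\delta_0, n+1] \supseteq I^2_{n,0}$. We take a subcontinuum $D \subseteq C$ with $\eta f_S[D] = I^2_{n,0}$, and the claim gives $s^Q_n$.

Let $k > 0$, $S \in Q \in \cP_k$, and $Q \subseteq Q' \in \cP_{k-1}$. Let $D'$ witness that $S$ crosses $W_{n,s^{Q'}_n}$. We take a subcontinuum $D \subseteq D'$ with $\eta f_S[D] = I^2_{n,k}$, and the claim gives $s^Q_n$. Since $f_S[D]$ lies both in $W_{n,s^Q_n}$ and in $W_{n,s^{Q'}_n}$, the sequence $s^Q_n$ extends $s^{Q'}_n$.

Finally, we put $\sigma^S_n := s^Q_n$, where $S \in Q \in \cP_n$. Since $S$ crosses $W_{n,\sigma^S_n}$, the range of $f_S$ contains a point of $W_{n,\sigma^S_n}$ at which $\eta = n + \frac12$. The only such point is $\gamma_{n,\sigma^S_n}(\frac12)$. Hence the bridge of this route has not been removed, and $\sigma^S_n \in S_n$. The $k$-th trace of $S$ is $(s^Q_n)_{n \ge k}$, where $S \in Q \in \cP_k$. So the choice is $\kappa$-small.
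\end{proof}

\section{The complexity of having a common model} \label{sec:complexity}

In this section we encode analytic relations by compact subsets of $\Sett$, and we derive the main result.

For a tree $T$ on $2 \times 2 \times \omega$ we put
\[
R_T := \{(x,y) \in 2^\omega \times 2^\omega : \exists z \in \omega^\omega\ \forall k\ (x\res k,\ y\res k,\ z\res k) \in T\}.
\]
The sets $R_T$ are exactly the analytic subsets of $2^\omega \times 2^\omega$. The set of all such trees carries the usual compact topology of pointwise convergence.

\begin{construction}[from trees to compact families] \label{con:coding}
Let $T$ be a tree on $2 \times 2 \times \omega$ and let $y, t \in 2^\omega$. We let $S_n(T,y,t)$ consist of all $(a_0, \dots, a_n) \in A_n^{n+1}$ such that
\begin{enumerate}[label=(\alph*)]
\item $|a_0| = n$, and $a_1, \dots, a_n$ are initial segments of $t$,
\item whenever $1 \le k \le n$ and $|a_1|, \dots, |a_k| < n$, we have
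\[
\bigl(a_0\res k,\ y\res k,\ (|a_1|, \dots, |a_k|)\bigr) \in T.
\]
\end{enumerate}
This set is nonempty, since it contains $(t\res n, \dots, t\res n)$. It depends only on $y\res n$, on $t\res n$, and on the membership of finitely many fixed nodes in $T$. So $S(T,y,t) := (S_n(T,y,t))_n$ defines a continuous map into $\Sett$. We put
\[
Y(T,y,t) := Y_{S(T,y,t)}, \qquad \F_T := \{Y(T,y,t) : y, t \in 2^\omega\}.
\]
By Proposition~\ref{thm:family}, $\F_T$ is a compact family of plane curves, and the map $T \mapsto \F_T \in \K(\C(M))$ is continuous.
\end{construction}

The entry $a_0$ is a guess at $x$, and the lengths of the other entries are a guess at a witness $z$. One can escape condition (b) by using long entries, but doing so at a fixed position reveals $t$. A small choice of routes cannot reveal every $t$.

\begin{theorem} \label{thm:coding}
Let $T$ be a tree on $2 \times 2 \times \omega$, let $Z \subseteq 2^\omega$, and let $\aleph_0 \le \kappa < \mathfrak{c}$. The following conditions are equivalent.
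\begin{enumerate}
\item Some Hausdorff continuum of weight at most $\kappa$ maps continuously onto $Y(T,y,t)$ for all $y \in Z$ and $t \in 2^\omega$.
\item There is $E \subseteq 2^\omega$ with $|E| \le \kappa$ such that for every $y \in Z$ there is $x \in E$ with $(x,y) \in R_T$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\cS := \{S(T,y,t) : y \in Z,\ t \in 2^\omega\}$. By Theorem~\ref{thm:criterion}, condition (i) holds if and only if there is a $\kappa$-small choice of routes for $\cS$.

(ii)$\implies$(i). For $S \in \cS$ we fix $y \in Z$ and $t$ with $S = S(T,y,t)$, a point $x \in E$ with $(x,y) \in R_T$, and a corresponding witness $z \in \omega^\omega$. We put
\[
\sigma^S_n := \bigl(x\res n,\ t\res\min(z(0), n),\ \dots,\ t\res\min(z(n-1), n)\bigr).
\]
If the entries with indices $1, \dots, k$ have length less than $n$, then their lengths form the sequence $z\res k$. So $\sigma^S_n \in S_n$. The $k$-th trace of $S$ is determined by $x \in E$ and by the finite sequences $t\res z(0), \dots, t\res z(k-1)$. Hence the choice is $\kappa$-small.

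(i)$\implies$(ii). Let $(\sigma^S_n)$ be a $\kappa$-small choice of routes, and let $\mathcal{U}$ be a nonprincipal ultrafilter on $\omega$. We consider $2^{<\omega} \cup 2^\omega$ with its usual compact topology, in which the finite sequences are isolated. For $S \in \cS$ and $i \in \omega$ let $\ell(S,i)$ be the $\mathcal{U}$-limit of the sequence $(\sigma^S_n(i))_{n \ge i}$. It is determined by the $i$-th trace of $S$, so the set
\[
E := 2^\omega \cap \{\ell(S,i) : S \in \cS,\ i \in \omega\}
\]
has size at most $\kappa$. Since $\kappa < \mathfrak{c}$, there is $t \in 2^\omega \setminus E$.

Let $y \in Z$ and $S := S(T,y,t)$. By (a), $x := \ell(S,0)$ is infinite, so $x \in E$. For $i \ge 1$ the limit $\ell(S,i)$ is either $t$ or a finite initial segment of $t$. The first case is excluded by the choice of $t$. So we may define $z \in \omega^\omega$ by $z(i-1) := |\ell(S,i)|$. Given $k \ge 1$, for $\mathcal{U}$-almost all $n$ we have
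\[
\sigma^S_n(0)\res k = x\res k \qquad \text{and} \qquad |\sigma^S_n(i)| = z(i-1) < n \quad \text{for } 1 \le i \le k.
\]
Then (b) gives $(x\res k, y\res k, z\res k) \in T$. Therefore $(x,y) \in R_T$.
\end{proof}

Recall that a $\bS^1_3$ subset of a Polish space is \emph{$\bS^1_3$-complete} if every $\bS^1_3$ subset of $\omega^\omega$ is its preimage under a continuous map.

\begin{theorem} \label{thm:complete}
The following sets are $\bS^1_3$-complete.
\begin{enumerate}
\item The set of all $\F \in \K(\C(M))$ that have a common model. Here $M$ may be replaced by any metrizable compactum containing a copy of it, such as $[0,1]^2$ or $[0,1]^\omega$.
\item The set of all $K \in \K(\RR^3)$ whose components have a common model.
\end{enumerate}
\end{theorem}

\begin{proof}
A family $\F$ has a common model if and only if
\[
\exists X \in \C([0,1]^\omega)\ \ \forall Y\ \ (Y \notin \F \text{ or } Y \text{ is a continuous image of } X).
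\]
The condition in parentheses is analytic by \cite[Corollary~4.23]{BBMPV}, so the set in (i) is $\bS^1_3$. A continuum $Y$ is not a component of $K$ if and only if $Y \nsubseteq K$ or some subcontinuum of $K$ properly contains $Y$. This condition is analytic, so the set in (ii) is $\bS^1_3$ as well.

Let $A \subseteq \omega^\omega$ be $\bS^1_3$. Since $\omega^\omega$ and $2^\omega$ are Borel isomorphic, there is an analytic set $B \subseteq \omega^\omega \times 2^\omega \times 2^\omega$ such that
\[
a \in A \iff \exists x\ \forall y\ (a,x,y) \in B.
\]
Let $y \mapsto (y^{[i]})_{i \in \omega}$ be the standard homeomorphism $2^\omega \to (2^\omega)^\omega$. The set
\[
B^* := \{(a,x,y) : \forall i\ (a,x,y^{[i]}) \in B\}
\]
is analytic, so it is the projection of the body of a tree on $\omega \times 2 \times 2 \times \omega$. Taking sections of this tree gives a continuous map $a \mapsto T(a)$ such that $R_{T(a)} = \{(x,y) : (a,x,y) \in B^*\}$.

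We apply Theorem~\ref{thm:coding} with $Z = 2^\omega$ and $\kappa = \aleph_0$. If $a \in A$ and $x$ is a witness, then $E := \{x\}$ shows that $\F_{T(a)}$ has a common model. Suppose that $a \notin A$, and let $\{x_i : i \in \omega\} \subseteq 2^\omega$ be arbitrary. There is $y$ such that $(a, x_i, y^{[i]}) \notin B$ for every $i$. Then $(x_i, y) \notin R_{T(a)}$ for every $i$. So $\F_{T(a)}$ has no common model. Hence $a \mapsto \F_{T(a)}$ is a continuous reduction of $A$ to the set in (i).

For (ii) we fix an embedding $e\colon 2^\omega \times 2^\omega \to \RR$ and put
\[
K_T := \bigcup_{y,t \in 2^\omega} Y(T,y,t) \times \{e(y,t)\} \subseteq \RR^3.
\]
The set $K_T$ is compact, it depends continuously on $T$, and its components are the sets $Y(T,y,t) \times \{e(y,t)\}$. So $a \mapsto K_{T(a)}$ is the required reduction.
\end{proof}

In particular, the compact families with a common model cannot be described by any $\bP^1_3$ condition, and so by no condition from the first two projective levels. The proof also has an effective version.

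\begin{corollary} \label{thm:sharp}
For every $\Sigma^1_3$ sentence $\varphi$ there is a recursive tree $T$ such that ZFC proves that $\F_T$ has a common model if and only if $\varphi$ holds. In particular, each of the following statements is equivalent to the existence of a common model for a compact family of plane curves given by a recursive tree.
\begin{enumerate}
\item There is a nonconstructible real.
\item $0^\sharp$ exists.
\end{enumerate}
\end{corollary}

\begin{proof}
We repeat the previous proof without the parameter $a$, coding members of $\omega^\omega$ by the characteristic functions of their graphs. The set $B^*$ is now lightface $\Sigma^1_1$, so it is given by a recursive tree. Both statements are $\Sigma^1_3$, because ``$x$ is constructible'' is $\Sigma^1_2$ and ``$x = 0^\sharp$'' is $\Pi^1_2$ \cite[Chapter~25]{Jech}.
\end{proof}

Let us turn to non-metrizable models. Let $R \subseteq 2^\omega \times 2^\omega$ be such that every $y$ is related to some $x$. The \emph{norm} $\|R\|$ is the least size of a set $E$ such that for every $y$ there is $x \in E$ with $(x,y) \in R$ \cite{Vojtas, Blass}. Many cardinal characteristics are norms of Borel relations. These include $\mathfrak{b}$, $\mathfrak{d}$, $\mathfrak{s}$, $\mathfrak{r}$, and the covering and uniformity numbers of the meager and null ideals.

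\begin{corollary} \label{thm:weight}
For every analytic relation $R$ with infinite norm there is a compact family of plane curves such that $\|R\|$ is the least weight of a Hausdorff continuum that maps continuously onto each of its members.
\end{corollary}

\begin{proof}
We take $\F_T$ where $R = R_T$. Weights below $\mathfrak{c}$ are covered by Theorem~\ref{thm:coding}. Weight $\mathfrak{c}$ always suffices by Theorem~\ref{thm:criterion}, since every choice of routes is $\mathfrak{c}$-small.
\end{proof}

\begin{example}
Let $R_T$ be the relation ``$x$ eventually dominates $y$'', transferred from $\omega^\omega$ to $2^\omega$ by a Borel isomorphism. By Theorem~\ref{thm:coding} the family $\F_T$ has no common model, but every subfamily of size less than $\mathfrak{b}$ has one. So if $\mathfrak{b} > \aleph_1$, the non-existence of a common model for $\F_T$ is not witnessed by any uncountable subfamily of the kind described in the introduction.
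\end{example}

The alternative routes create simple closed curves, and our method depends on them.

\begin{question} \label{q:spirals}
What is the complexity of having a common model for compact families of compactifications of a ray? What is it for compact families of tree-like continua?
\end{question}

\section{Compactifiability and constructibility} \label{sec:solenoids}

In the last section we show that the compactifiability of a strongly Polishable class may also depend on the set-theoretic universe.

For an infinite set $P$ of primes let $\Sol(P)$ be the solenoid dual to the subgroup $\mathbb{Q}_P \subseteq \mathbb{Q}$ generated by $\{1/p : p \in P\}$. We write $P =^* P'$ if the two sets differ by finitely many primes. In this case $\mathbb{Q}_P \cong \mathbb{Q}_{P'}$, and so $\Sol(P) \cong \Sol(P')$. The group of homotopy classes of maps from $\Sol(P)$ to the unit circle $S^1$ is isomorphic to $\mathbb{Q}_P$. A map into $S^1$ has a continuous $p$-th root if and only if its class is divisible by $p$. Hence for every essential map $g\colon \Sol(P) \to S^1$ we have
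\begin{equation} \label{eq:roots}
\{p : g \text{ has a continuous $p$-th root}\} =^* P.
\end{equation}

\begin{lemma} \label{thm:solenoid_family}
Let $B$ be a zero-dimensional metrizable compactum. Let $P(b)$, $b \in B$, be infinite sets of primes such that $\{b : p \in P(b)\}$ is open for every $p$. Then there is a continuous map $Z\colon B \to \C((S^1)^\omega)$ with $Z(b) \cong \Sol(P(b))$ for every $b$.
\end{lemma}

\begin{proof}
We write $\{b : p \in P(b)\}$ as a disjoint union of clopen sets $V_{p,j}$, $j \in \omega$. If $(p,j)$ is the $i$-th pair in a fixed enumeration, we put $m_i(b) := p$ for $b \in V_{p,j}$ and $m_i(b) := 1$ otherwise. Let $Z(b) := \{z \in (S^1)^\omega : z_i = z_{i+1}^{m_i(b)} \text{ for all } i\}$. This is a compact group with dual $\mathbb{Q}_{P(b)}$. The bonding maps are surjective, so the projection of $Z(b)$ to the first $i + 1$ coordinates depends only on the locally constant functions $m_0, \dots, m_{i-1}$. Hence $Z$ is continuous.
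\end{proof}

We use the following result of Guaspari, Kechris, and Sacks; see \cite{Kechris75}. There is a $\Pi^1_1$ set $C_1 \subseteq 2^\omega$ of constructible reals such that every constructible real is $\Delta^1_1(y)$ for some $y \in C_1$. The relation
\[
R := \{(x,y) \in 2^\omega \times 2^\omega : y \notin C_1 \text{ or } x \notin \Delta^1_1(y)\}
\]
is $\Sigma^1_1$, and every $y$ is related to some $x$. It is a variant of the standard analytic set without a Borel uniformization. Similar dependence on constructibility was found for compact covering maps by Debs and Saint Raymond~\cite{DSR}.

\begin{construction}
Let $(j,s) \mapsto p(j,s)$ be a recursive bijection of $(\{*\} \cup \omega) \times 2^{<\omega}$ onto the set of all primes. For $n \in \omega$ and $x, y \in 2^\omega$ we put
\[
P(n,x,y) := \{p(*, y\res k) : k \in \omega\} \cup \{p(n, x\res k) : k \in \omega\} \cup \{p(j,s) : n < j < \omega,\ s \in 2^{<\omega}\}.
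\]
Note that $P(n+1, x', y) \subseteq P(n,x,y)$ for all $x$ and $x'$. Any set $P =^* P(n,x,y)$ determines the triple $(n,x,y)$, and $x$ is recursive in $P$. We put
\[
\D := \{\Sol(P(n,x,y)) : n \in \omega,\ (x,y) \in R\}.
\]
By Lemma~\ref{thm:solenoid_family}, up to homeomorphic copies $\D$ is a countable union of continuous images of $R$ in the hyperspace. So it is strongly Polishable.
\end{construction}

\begin{theorem} \label{thm:solenoids}
The following conditions are equivalent.
\begin{enumerate}
\item $\D$ is strongly compactifiable.
\item $\D$ is compactifiable.
\item There is a nonconstructible real.
\end{enumerate}
Hence, if ZFC is consistent, it does not decide whether $\D$ is compactifiable.
\end{theorem}

\begin{proof}
(i)$\implies$(ii) is trivial.

\medskip
(iii)$\implies$(i). Let $x_0 \in 2^\omega$ be nonconstructible. A real that is $\Delta^1_1$ in a constructible real is constructible, so $(x_0, y) \in R$ for every $y$. We write $R$ as the projection of a set $\bigcap_k U_k$, where $U_0 \supseteq U_1 \supseteq \dots$ are open subsets of $B := (2^\omega)^3$. We fix $n$, and for $b = (x,y,w) \in B$ we put
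\[
P(b) := P(n+1, x_0, y) \cup \{p \in P(n,x,y) : b \in U_p\}.
\]
If $b \in \bigcap_k U_k$, then $(x,y) \in R$ and $P(b) = P(n,x,y)$. Otherwise $P(b) =^* P(n+1, x_0, y)$. So Lemma~\ref{thm:solenoid_family} gives a compact family of copies of members of $\D$ that contains a copy of $\Sol(P(n,x,y))$ for every $(x,y) \in R$. A countable union of strongly compactifiable classes is strongly compactifiable (\cite[Proposition~4.1]{BBMPV}, based on \cite{Bartos}), and (i) follows.

\medskip
(ii)$\implies$(iii). Let $q\colon A \to B$ be a continuous map between metrizable compacta witnessing (ii). Each fiber $A_b$ is homeomorphic to $\Sol(P(n_b, x_b, y_b))$ for some $n_b$ and some $(x_b, y_b) \in R$. The triple is unique by \eqref{eq:roots}, and every $y \in 2^\omega$ is of the form $y_b$.

An essential map $A_b \to S^1$ extends to a neighborhood of $A_b$, and so to $q^{-1}[V]$ for some neighborhood $V$ of $b$. We take the closures $V$ of the members of a countable base of $B$, and for each of them a countable dense set of maps $g\colon q^{-1}[V] \to S^1$. For each of these countably many pairs $(V,g)$ we put
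\[
K := \{b \in V : g\res A_b \text{ is essential}\}, \qquad
P'(b) := \{p : g\res A_b \text{ has a continuous $p$-th root}\}.
\]
The sets $K$ cover $B$. A continuous logarithm or $p$-th root of $g\res A_b$ extends to a logarithm or $p$-th root of $g$ on a neighborhood of $A_b$ in $q^{-1}[V]$. Hence $K$ is compact, and $\{b \in K : p \in P'(b)\}$ is open in $K$ for every $p$. By \eqref{eq:roots} we have $P'(b) =^* P(n_b, x_b, y_b)$ for $b \in K$.

For $j \in \omega$ let $K_j$ be the set of all $b \in K$ such that the sequences $s$ with $|s| \ge j$ and $p(*,s) \in P'(b)$ are pairwise comparable. The sets $K_j$ are closed, and they cover $K$. For $b \in K_j$ these sequences $s$ include all sufficiently long initial segments of $y_b$, so they are all initial segments of $y_b$. Since the condition $p(*,s) \in P'(b)$ is open, the map $b \mapsto y_b$ is continuous on $K_j$.

A continuous surjection between metrizable compacta has a Borel right inverse, and $2^\omega$ is covered by the images of the countably many sets $K_j$ arising from all the pairs $(V,g)$. We compose the right inverses with the corresponding Borel maps $b \mapsto P'(b)$. This gives a Borel map $y \mapsto P_y$ on $2^\omega$ such that for every $y$ there are $n$ and $x$ with
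\[
P_y =^* P(n,x,y) \qquad \text{and} \qquad (x,y) \in R.
\]
This map is $\Delta^1_1(a)$ for some real $a$. Suppose that $a$ is constructible, and take $y \in C_1$ with $a \in \Delta^1_1(y)$. Then $P_y \in \Delta^1_1(y)$, and the corresponding $x$ is recursive in $P_y$. So $x \in \Delta^1_1(y)$, which contradicts $(x,y) \in R$. Therefore $a$ is nonconstructible.
\end{proof}

\begin{question} \label{q:compactifiable}
What is the exact complexity of the set of codes of those analytic families in $\K([0,1]^\omega)$ that are compactifiable?
\end{question}

\end{document}
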